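\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{st}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BS}{\mathbb{S}}
\newcommand{\BH}{\mathbb{H}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{The average value of the $\gl$-weight system\\ via a trace identity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the formula, conjectured by Kazarian, Krasilnikov, Lando and Shapiro and proved by Zaitsev, that expresses the mean of the universal $\gl$-weight system over the symmetric group through one-part Schur functions. Up to binomial factors, the means are the moments of a single generator of $U\gl(N)$ with respect to the center-valued trace. Cyclicity of this trace gives a recurrence whose Laplace transform is the relation defining the Schur functions. The proof uses no quantum deformation, no character formula and no Harish-Chandra isomorphism.
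\end{abstract}

{\bf Keywords:} weight system, universal enveloping algebra, Casimir elements, Schur functions, Bernoulli polynomials

\section{Notation}

\subsection{Objects}
\begin{tabular}{cp{0.78\textwidth}}
$\BS_m$ & permutations of $\{1,\dots,m\}$\\
$\cU,\ \cZ$ & the enveloping algebra $U\gl(N)$ and its center\\
$E=(E_{ij})$ & the matrix formed by the standard generators of $\cU$\\
$C_k$ & the Casimir element $\Tr E^k$; in particular, $C_0=N$
\end{tabular}

\subsection{Mappings}
\begin{tabular}{cp{0.74\textwidth}}
$w_{\gl(N)},\ w_\gl$ & the $\gl(N)$-weight system and its universal version\\
$\tau$ & averaging over the unitary group, $\tau:\cU\to\cZ$\\
$f\mapsto\widehat f$ & the formal Laplace transform
\end{tabular}

\subsection{Polynomials}
\begin{tabular}{cp{0.72\textwidth}}
$\nu,\ (a)_l$ & $\nu=N-1$ and $(a)_l=a(a-1)\cdots(a-l+1)$\\
$S_k$ & one-part Schur functions, $S_0=1$\\
$W_m,\ W_m(N)$ & the means of $w_\gl$ and of $w_{\gl(N)}$ over $\BS_m$, $W_0=1$\\
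$B_l^{(k)}(z)$ & the coefficient of $t^l/l!$ in $e^{zt}\bigl(t/(e^t-1)\bigr)^k$
\end{tabular}

\section{Introduction}

This note gives an elementary proof of the main theorem of Zaitsev's paper~\cite{Z} (Theorem~\ref{main} below), which was proposed in \cite[\S4.5]{KKLS}. The theorem concerns the universal $\gl$-weight system \cite{KL,Y}, a function on permutations with values in $\BC[N,C_1,C_2,\dots]$. It states that the mean of this function over $\BS_m$ is
\begin{equation}\label{coef}
W_m=\sum_{l=0}^m\frac{(m+\nu)_l}{l!}\,B_l^{(\nu)}\!\left(\frac\nu2\right)S_{m-l}.
\end{equation}

The proof in \cite{Z} goes through a quantum weight system on Hecke algebras. It computes the quantum mean in the Reflection Equation algebra, compares it with the classical mean using the known Harish-Chandra images of classical and quantum immanants, and lets $q\to1$.

For fixed $N$, the element $W_m(N)$ is a symmetrized permanent, and its eigenvalues had been studied before in other settings. Molev \cite[Theorem~3.1]{M} expands them in shifted complete symmetric polynomials. The closest work is that of Ding and Tsymbaliuk \cite[proof of Theorem~3.2]{DT}. Following \cite[\S4.2]{EGG}, they write the element as an integral over a sphere. They evaluate the integral in finite-dimensional modules, using the Weyl character formula twice, a limit at a singular point, the dimension formula and an interpolation identity. Their answer is \eqref{coef} for fixed $N$, written in terms of the highest weight. Together with the Perelomov--Popov formula and interpolation in $N$, it gives a second proof of the theorem.

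We share with \cite{EGG,DT} the first step, Proposition~\ref{moment}. The evaluation of characters and the Perelomov--Popov formula are then both replaced by one commutator calculation, Lemma~\ref{rec}. Thus no eigenvalue is ever computed, and the answer appears directly in terms of the Casimir elements. The device of moving a root vector around a trace is classical: it occurs in the proof of Freudenthal's multiplicity formula and in Gaudin's proof of the thermal Wick theorem \cite{G}. The resulting difference equation is a relative of Newton's formula for the Capelli determinant \cite{U}.

Section~\ref{outline} sketches the argument, and Section~\ref{prelim} contains the definitions and the statement. The proof occupies Sections~\ref{avg} and~\ref{calc}. The $q$-analogue of \eqref{coef} found in \cite{Z} plays no part in it and is treated separately in the Appendix.

\section{Outline of the proof}\label{outline}

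Fix $N$ and consider the series $f_k(t)=\tau\bigl((E^k)_{11}e^{tE_{11}}\bigr)$. There are three steps.
\begin{itemize}
\item By Schur's lemma, $f_0$ is the generating function of the means $W_m(N)$.
\item By cyclicity of $\tau$, we have $(1-e^{-t})(f_{k+1}-f_k')=Nf_k-C_kf_0$.
\item After a Laplace transform this recurrence telescopes, and its sum is the equation that defines $S_1,S_2,\dots$.
\end{itemize}
Since this works for every $N$, the universal formula follows.

\section{Preliminaries}\label{prelim}

\subsection{The universal $\gl$-weight system and the main theorem}

The generators of $\cU$ satisfy $[E_{ab},E_{ij}]=\delta_{bi}E_{aj}-\delta_{aj}E_{ib}$. By the Leibniz rule and induction on $k$, the entries of $A=E^k$, $k\ge0$, satisfy the same relation:
\begin{equation}\label{comm}
[E_{ab},A_{ij}]=\delta_{bi}A_{aj}-\delta_{aj}A_{ib}.
\end{equation}
In particular, $C_k=\Tr E^k$ is central. For $\alpha\in\BS_m$ put
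$$
w_{\gl(N)}(\alpha)=\sum_{i_1,\dots,i_m=1}^N E_{i_1i_{\alpha(1)}}\cdots E_{i_mi_{\alpha(m)}}.
$$
The universal weight system \cite{KL,Y} assigns to $\alpha$ a polynomial $w_\gl(\alpha)\in\BC[N,C_1,C_2,\dots]$ that specializes to $w_{\gl(N)}(\alpha)$ for each positive integer $N$. We write $W_m=\frac1{m!}\sum_{\alpha\in\BS_m}w_\gl(\alpha)$, and $W_m(N)\in\cZ$ for its specialization.

As in \cite{KKLS,Z}, the \emph{one-part Schur functions} are defined by $S_0=1$ and the \emph{Schur substitution}
\begin{equation}\label{schur}
1-\sum_{k\ge0}C_kv^{k+1}=
\left(\frac{1-\frac{N+1}2v}{1-\frac{N-1}2v}\right)^{\!N}
\frac{\sum_{i\ge0}S_i\,v^i\left(1-\frac{N-1}2v\right)^{-i}}
{\sum_{i\ge0}S_i\,v^i\left(1-\frac{N+1}2v\right)^{-i}}.
\end{equation}
In the last fraction, the numerator minus the denominator is $\sum_iS_i\bigl(-iv^{i+1}+O(v^{i+2})\bigr)$. So for $k\ge1$ the coefficient of $v^{k+1}$ on the right is $-kS_k$ plus a polynomial in $N,S_1,\dots,S_{k-1}$. Hence \eqref{schur} determines the $S_k$ uniquely, both in $\BC[N,C_1,C_2,\dots]$ and, for fixed $N$, in $\cZ$. The solution in $\cZ$ is the specialization of the universal one. The Harish-Chandra isomorphism sends $S_k$ to the complete symmetric polynomial $S_k(x_1,\dots,x_N)$, which explains the name; our proof does not use this.

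\begin{thm}\label{main}
{\it The means of the universal $\gl$-weight system satisfy
\begin{equation}\label{gen}
\sum_{m\ge0}\frac{W_m}{(m+\nu)!}\,t^m=
\left(\frac{e^{t/2}-e^{-t/2}}t\right)^{-\nu}\sum_{k\ge0}\frac{S_k}{(k+\nu)!}\,t^k .
\end{equation}
In particular, $W_m$ is a linear combination of $S_0,\dots,S_m$ with coefficients in $\BC[N]$.}
\end{thm}

For a formal variable $N$, both sides are to be multiplied by $\nu!$, with $\nu!/(m+\nu)!=1/(m+\nu)_m$. Comparing coefficients of $t^m$ shows that \eqref{gen} is equivalent to the polynomial identities \eqref{coef}.

\subsection{The center-valued trace}

Fix an integer $N\ge1$. Conjugation by a unitary $N\times N$ matrix $\gamma$ extends from $\gl(N)$ to an automorphism $a\mapsto\gamma\cdot a$ of $\cU$. These automorphisms preserve the finite-dimensional terms of the degree filtration, so we can set
$$
\tau(a)=\int\gamma\cdot a\;d\gamma ,
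$$
where $d\gamma$ is the Haar probability measure on the unitary group.

\begin{lemma}\label{trace}
For $a\in\cU$, $Y\in\gl(N)$ and $z\in\cZ$ we have
$$\tau(a)\in\cZ,\qquad\tau(Ya)=\tau(aY),\qquad\tau(za)=z\tau(a).$$
\end{lemma}
\begin{proof}
Differentiate the equalities $\gamma\cdot\tau(a)=\tau(a)=\tau(\gamma\cdot a)$ along $\gamma=e^{sY}$ with $Y$ skew-Hermitian. This gives $[Y,\tau(a)]=0=\tau([Y,a])$, and such $Y$ span $\gl(N)$ over $\BC$. The last claim holds because the unitary group is connected and therefore fixes $z$.
\end{proof}

We apply $\tau$ to power series in $t$ coefficientwise.

\subsection{The formal Laplace transform}

For a power series $f(t)=\sum_n a_nt^n/n!$ put $\widehat f(u)=\sum_na_nu^{-n-1}$. Checking on the monomials $t^n/n!$, we find
\begin{equation}\label{laplace}
\widehat{f'}(u)=u\widehat f(u)-f(0),\qquad
\widehat{e^{ct}f}(u)=\widehat f(u-c),
\end{equation}
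where powers of $u-c$ are expanded in $u^{-1}$.

\section{Average value of the $\gl(N)$-weight system as a moment}\label{avg}

\begin{st}[cf.\ \cite{EGG,DT}]\label{moment}
We have $W_m(N)=\binom{m+\nu}{m}\tau(E_{11}^m)$. Equivalently,
$$
\tau(e^{tE_{11}})=\nu!\sum_{m\ge0}\frac{W_m(N)}{(m+\nu)!}\,t^m .
$$
\end{st}
\begin{proof}
If $y$ is the first column of $\gamma$, then $\gamma\cdot E_{11}=\sum_{i,j}y_i\bar y_jE_{ij}$. Therefore
$$
\tau(E_{11}^m)=\sum_{I,J}Q_{IJ}\,E_{i_1j_1}\cdots E_{i_mj_m},\qquad
Q=\int(yy^*)^{\otimes m}\,d\gamma ,
$$
where $I=(i_1,\dots,i_m)$ and $J=(j_1,\dots,j_m)$. Let $\Pi$ be the symmetrizer on $(\BC^N)^{\otimes m}$. The operator $Q$ satisfies $Q=\Pi Q\Pi$, commutes with every $\gamma^{\otimes m}$, and has trace~$1$. The image of $\Pi$ is the $m$th symmetric power of $\BC^N$, which is irreducible of dimension $\binom{m+\nu}m$. By Schur's lemma, $Q=\Pi/\binom{m+\nu}m$. Substituting
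$\Pi_{IJ}=\frac1{m!}\sum_{\alpha\in\BS_m}\prod_r\delta_{j_r,\,i_{\alpha(r)}}$ gives the claim.
\end{proof}

\section{Calculation of the average value}\label{calc}

We first state a difference equation and deduce the theorem from it. The equation itself is proved in Section~\ref{diffproof}.

\begin{st}\label{diff}
The series $\Phi(t)=(e^t-1)^\nu\,\tau(e^{tE_{11}})$ satisfies
\begin{equation}\label{diffeq}
\widehat\Phi(u)=\Bigl(1-\sum_{k\ge0}C_ku^{-k-1}\Bigr)\,\widehat\Phi(u-1).
\end{equation}
\end{st}

\subsection{Proof of Theorem \ref{main}}

Fix $N\ge1$. Let $\widetilde S_0=1,\widetilde S_1,\widetilde S_2,\ldots\in\cZ$ be the elements that make \eqref{gen} true when $W_m(N)$ and $\widetilde S_k$ are put in place of $W_m$ and $S_k$. By Proposition~\ref{moment} and \eqref{laplace},
$$
\Phi(t)=\nu!\,e^{\nu t/2}\sum_{k\ge0}\frac{\widetilde S_k\,t^{k+\nu}}{(k+\nu)!},
\qquad
\widehat\Phi(u)=\nu!\sum_{k\ge0}\widetilde S_k\left(u-\frac{N-1}2\right)^{-k-N}.
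$$
For $u=1/v$, the ratio $\widehat\Phi(u)/\widehat\Phi(u-1)$ is exactly the right-hand side of \eqref{schur} with $\widetilde S_i$ in place of $S_i$. So \eqref{diffeq} says that the $\widetilde S_k$ solve \eqref{schur}. By uniqueness, $\widetilde S_k=S_k$. Thus \eqref{coef} holds in $\cZ$ for every $N\ge1$.

It remains to make $N$ formal. The difference of the two sides of \eqref{coef} is a polynomial in finitely many variables $C_1,\dots,C_r$ with coefficients in $\BC[N]$. For $N\ge r$ the elements $C_1,\dots,C_r\in\cU$ are algebraically independent, because their Poincar\'e--Birkhoff--Witt symbols restrict on diagonal matrices to the first $r$ power sums in $N$ variables. Each coefficient therefore vanishes at all integers $N\ge r$, and so is zero.\qed

\subsection{Proof of Proposition \ref{diff}}\label{diffproof}

\begin{lemma}\label{rec}
The series $f_k(t)=\tau\bigl((E^k)_{11}e^{tE_{11}}\bigr)$, $k\ge0$, satisfy
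\begin{equation}\label{recf}
(1-e^{-t})(f_{k+1}-f_k')=Nf_k-C_kf_0 .
\end{equation}
\end{lemma}
\begin{proof}
Write $A=E^k$ and $X=E_{11}$. Since $(E^{k+1})_{11}=A_{11}X+\sum_{j>1}A_{1j}E_{j1}$, we have
$$
f_{k+1}-f_k'=\sum_{j>1}\tau(A_{1j}E_{j1}e^{tX}).
$$
For $j>1$ we have $XE_{j1}=E_{j1}(X-1)$. Hence, by Lemma~\ref{trace},
$$
e^{-t}\,\tau(A_{1j}E_{j1}e^{tX})=\tau(A_{1j}e^{tX}E_{j1})=\tau(E_{j1}A_{1j}e^{tX}).
$$
Together with \eqref{comm}, this gives
$$
(1-e^{-t})\,\tau(A_{1j}E_{j1}e^{tX})=\tau\bigl([A_{1j},E_{j1}]\,e^{tX}\bigr)
=\tau\bigl((A_{11}-A_{jj})\,e^{tX}\bigr).
$$
Now sum over $j>1$, using $\sum_{j>1}(A_{11}-A_{jj})=NA_{11}-C_k$ and the centrality of $C_k$.
\end{proof}

Put $F_k=(e^t-1)^Nf_k$, so that $F_k(0)=0$. Multiplying \eqref{recf} by $e^t(e^t-1)^\nu$ turns it into
$$
F_k'-F_{k+1}=C_k\,e^t\Phi .
$$
By \eqref{laplace}, this means $u\widehat F_k(u)-\widehat F_{k+1}(u)=C_k\widehat\Phi(u-1)$. Multiply by $u^{-k-1}$ and sum over $k\ge0$. The left-hand side telescopes as a formal series in $u^{-1}$, leaving
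$$
\widehat F_0(u)=\widehat\Phi(u-1)\sum_{k\ge0}C_ku^{-k-1}.
$$
But $F_0=e^t\Phi-\Phi$, so $\widehat F_0(u)=\widehat\Phi(u-1)-\widehat\Phi(u)$. This is \eqref{diffeq}, and the proof of Theorem~\ref{main} is complete.\qed

\appendix
\section{Appendix: the quantum average and its limit}

Nothing above depends on this appendix. For completeness, we derive the $q$-analogue of \eqref{coef} obtained in \cite{Z}. The derivation follows Zaitsev's, with the Newton identity of \cite{IOP} proved on the way. The limit $q\to1$ is found from a difference quotient, in place of his recursions for $q$-Bernoulli numbers.

Fix $N\ge1$. Put $[a]=(1-q^{-2a})/(1-q^{-2})$ and $([a])_k=[a][a-1]\cdots[a-k+1]$. The generators $g_i$ of the Hecke algebra $\BH_m$, normalized by $g_i^2=1+(q-q^{-1})g_i$, act on $(\BC(q)^N)^{\otimes m}$ by Drinfeld--Jimbo $R$-matrices. The $q$-symmetrizers are the central idempotents $\eta_m\in\BH_m$ given by
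\begin{equation}\label{eta}
\eta_0=1,\qquad [m]\,\eta_m=\eta_{m-1}\bigl(q^{2-2m}+q^{-1}[m-1]g_{m-1}\bigr)\eta_{m-1}.
\end{equation}
The Reflection Equation algebra is generated by the entries of a matrix $M$, subject to $g_1M_1g_1M_1=M_1g_1M_1g_1$, where $M_1$ is $M$ placed in the first tensor factor. Put $M_{\overline1}=M_1$ and $M_{\overline{i+1}}=g_iM_{\overline i}\,g_i^{-1}$. Let $\langle\,\cdot\,\rangle$ be the trace with weight $\mathrm{diag}(q^{1-2N},q^{3-2N},\dots,q^{-1})$ in each factor, and set
\begin{gather*}
\chi_m(y)=\langle M_{\overline1}\cdots M_{\overline m}\,y\rangle,\qquad p_m=\chi_m(g_{m-1}\cdots g_1),\\
\Omega_m=(q-q^{-1})^{-m}\langle(1-M_{\overline1})\cdots(1-M_{\overline m})\,\eta_m\rangle .
\end{gather*}
We use the following standard facts \cite{IOP,I}.
\begin{itemize}
\item[(a)] The element $g_i$ commutes with $M_{\overline j}$ for $j\ne i,i+1$ and can be moved cyclically inside $\langle\,\cdot\,\rangle$.
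\item[(b)] The weighted trace in the $m$th factor sends $1$ to $q^{-1}[N]$ and $g_{m-1}$ to $1$.
\item[(c)] The map $\chi_m$ takes central values, satisfies $\chi_m(yy')=\chi_m(y'y)$, and restricts to $\chi_k\otimes\chi_{m-k}$ on $\BH_k\otimes\BH_{m-k}$.
\end{itemize}
As in \cite{Z}, central elements are written as symmetric polynomials in variables $\xi_i$ or $x_i$, where
$$
1+(q-q^{-1})\sum_{k\ge1}p_kv^k=\prod_{i=1}^N\frac{1-q^{-2}\xi_iv}{1-\xi_iv},
\qquad \xi_i=q^{-\nu}+(1-q^2)x_i .
$$
The $q$-Bernoulli polynomials are
$$
\beta_l^{(h,k)}(z)=\frac1{(1-q^{-2})^l}\sum_{i=0}^l\binom li(-q^{-2z})^i\frac{(i+h)_k}{([i+h])_k}.
$$

\begin{st}[\cite{Z}]
We have\footnote{The superscripts are those of the last section of \cite{Z}; its introduction prints a different one.}
$$
\Omega_m=\frac{m!}{[m]!}\,\frac{[m+\nu]!}{(m+\nu)!}\sum_{l=0}^m\frac{(m+\nu)_l\,q^{-2l}}{l!}\,
\beta_l^{(m+\nu-l,\,\nu)}\!\left(\frac\nu2\right)S_{m-l}(x).
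$$
As $q\to1$, this tends term by term to the right-hand side of \eqref{coef}.
\end{st}
\begin{proof}
Put $\sigma_k=q^k\chi_k(\eta_k)$. For fixed $n$ and $1\le j\le n$, put $a_j=q^j[j]\,\chi_n(g_{n-1}\cdots g_j\eta_j)$, and let $a_0=0$. By \eqref{eta} and (c), $a_j-a_{j-1}=q^{3-2j}\sigma_{j-1}p_{n-j+1}$. Summing over $j$ gives
$$
(1-q^{-2n})\sigma_n=(q-q^{-1})\sum_{j=0}^{n-1}q^{-2j}\sigma_jp_{n-j}.
$$
In other words, $\sigma(v)=\sum_k\sigma_kv^k$ satisfies $\sigma(v)/\sigma(q^{-2}v)=\prod_i(1-q^{-2}\xi_iv)/(1-\xi_iv)$. The only solution with $\sigma_0=1$ is $\prod_i(1-\xi_iv)^{-1}$, so $\sigma_k=S_k(\xi)$.

Expand the product in $\Omega_m$. By (a), each of the $\binom mk$ products of $k$ matrices can be replaced by $M_{\overline1}\cdots M_{\overline k}$. By (b) and \eqref{eta}, the weighted trace of $\eta_j$ in the $j$th factor is $q^{-1}\frac{[j+\nu]}{[j]}\eta_{j-1}$. Hence
$$
\Omega_m=\frac{m!\,[m+\nu]!}{[m]!\,(q^2-1)^m}\sum_{k=0}^m\frac{(-1)^k}{(m-k)!}\,
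\frac{(k+\nu)_\nu}{([k+\nu])_\nu}\,\frac{S_k(\xi)}{(k+\nu)!}.
$$
The Laplace transform of $\sum_kS_k(\xi)t^{k+\nu}/(k+\nu)!$ is $\prod_i(u-\xi_i)^{-1}$, so \eqref{laplace} gives
$$
\frac{S_k(\xi)}{(k+\nu)!}=\sum_{i+j=k}\frac{q^{-\nu i}}{i!}\,\frac{(1-q^2)^jS_j(x)}{(j+\nu)!}.
$$
Substituting this and collecting the terms with $j=m-l$ yields the stated formula.

For the limit, put $q^{-2}=e^\varepsilon$, $b(s)=s/(e^s-1)$ and $\psi_\varepsilon(s)=e^{zs}\prod_{r=0}^{k-1}b\bigl(s+(h-r)\varepsilon\bigr)$. Since $a/[a]=b(a\varepsilon)/b(\varepsilon)$, we have
$$
\beta_l^{(h,k)}(z)=b(\varepsilon)^{l-k}\cdot\varepsilon^{-l}\sum_{i=0}^l(-1)^{l-i}\binom li\psi_\varepsilon(i\varepsilon).
$$
The first factor tends to $1$. The second is an $l$th difference quotient of a function analytic near $(s,\varepsilon)=(0,0)$, so it tends to $\psi_0^{(l)}(0)=B_l^{(k)}(z)$.
\end{proof}

\end{document}
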